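\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\ul}{{\underline L}}
\newcommand{\ol}{{\overline L}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\LARGE Localization for the $H^{2|2}$ sigma model in a strip\\[1mm]
by network reduction}\\[3mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Disertori, Merkl and Rolles proved that the $H^{2|2}$ sigma model on a
strip, pinned at one site, is exponentially localized at every
temperature and has an infinite volume limit. We derive both statements
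from one change of variables, which shows that integrating out a vertex
is a star--mesh transformation with a random factor of mean one. The
decay then follows from Jensen's inequality, with an explicit rate, and
the limit from the decrease of the Dirichlet energy. No earlier result
on the model is assumed.
\end{abstract}

\section{Introduction}

\paragraph{The sigma model and reinforced processes.}
The $H^{2|2}$ model was proposed by Zirnbauer \cite{Z} as a simplified
model of the Anderson transition. It is localized on $\Z$, and at high
temperature on $\Z^d$ \cite{DS}, whereas for $d\ge3$ it is
quasi-diffusive at low temperature \cite{DSZ}. Once its Grassmann
variables are integrated out, it becomes a probability measure for two
real fields $t$ and $s$. Sabot and Tarr\`es \cite{ST} identified the law
of $t$ with the mixing measure of the vertex reinforced jump process.

\paragraph{Known results and proofs.}
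The main theorem of Disertori, Merkl and Rolles
\cite[Theorem 2.1]{DMR} concerns the strip $\Z\times G_0$ with a single
pinning point $\0$. It asserts that the mean of $e^{(t_\ell-t_\0)/2}$
decays exponentially along the strip, and that the means of all bounded
local observables converge as the strip grows. Their proof combines an
entropy estimate, a local encoding of spanning trees and the spectral
theory of transfer operators.

Later work gives two shorter routes to the decay. One is Sabot's
Mermin--Wagner estimate \cite[Lemma 1]{S}, applied with a linear test
function. It deforms the field and controls the cost by H\"older's
inequality, a Taylor expansion, log-convexity of the spanning tree sum
and a change of weights; the normalization of the measure is an input.
The other is to compare the strip with a chain by monotonicity in the
weights. Poudevigne \cite{P} proved this monotonicity by coupling random
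Schr\"odinger operators, and Huang and Zeng \cite{HZ} proved a
multivariate version by supersymmetric integration by parts. Neither
route gives the second assertion as it stands. Sabot and Zeng \cite{SZ}
construct infinite volume limits with wired boundary conditions. For free
boundary conditions and arbitrary bounded local observables of $(t,s)$,
we know of no earlier proof other than that in \cite{DMR}.

\paragraph{Idea of the proof.}
We treat the model like an electrical network. Integrating out a vertex
replaces the star around it by the usual mesh, multiplied by a single
random variable of mean one. This operation has two evident properties.

First, it commutes with shorting a set $J$ of other vertices to a point.
To compare a network with its shorted version, we may therefore remove
everything outside $J$ from both. One side is then deterministic, and the
comparison is Jensen's inequality. Shorting every cross section turns the
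strip into a chain, where the expectation is an explicit product.

Second, it increases the surviving weights but decreases Dirichlet
energies in the mean. This forces the random weights induced on a fixed
window to converge, which gives the infinite volume limit.

The argument needs no deformation, spanning trees, transfer operators,
Schr\"odinger operators or supersymmetry. The normalization of the measure
comes out of the same computation.

\paragraph{Origin of the ingredients.}
The elimination formula, Lemma \ref{le:star}, is the one-vertex case of
the restriction theorem in \cite{DMR2}. It goes back to the conditioning
property of Sabot and Zeng \cite[Lemma 5]{SZ} and of Letac and
Weso{\l}owski \cite{LW}. The change of root in Lemma \ref{le:root} is
standard, and \cite{HZ} combines it with homogeneous convex functions.
The shorting inequality, Theorem \ref{th:short}, is the infinite weight
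case of the monotonicity in \cite{P,HZ}, and \cite{P} also begins by
integrating out the vertices not involved. Lemma \ref{le:energy} is a
form of the step by which \cite{P} bounds mean effective weights by
effective conductances. Our contribution is the proof of the shorting
inequality from Jensen's inequality alone, and the derivation of the
infinite volume limit from the same elimination. Everything we use about
the model is proved below.

\section{Model and main result}

\subsection{The model}

Let $G_0=(V_0,E_0)$ be a finite connected graph. The strip has vertex set
$V=\Z\times V_0$, and we call $n$ the \emph{level} of $(n,v)$. For
$\{v,v'\}\in E_0$ there is a vertical edge $(n,v)\sim(n,v')$, and for
$v\in V_0$ there is a horizontal edge $(n,v)\sim(n+1,v)$. The edges carry
weights $\beta_{ij}>0$ which are invariant under translation in $n$. Let
\[
B=\sum_{v\in V_0}\beta_{(0,v),(1,v)}
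\]
be the total weight between two consecutive levels. For $L=(-\ul,\ol)$
with $\ul,\ol\in\N$, let $\G_L$ be the weighted graph induced on
$V_L=\{-\ul,\dots,\ol\}\times V_0$. Fix $p\in V_0$ and $\varepsilon>0$,
and put $\0=(0,p)$. The model is the following measure on
$\R^{V_L}\times\R^{V_L}$:
\begin{equation}\label{eq:model}
d\mu_L^\0=\det[A_L(t)+\widehat\varepsilon\,]\;
e^{-F_L(t)-\frac12[s,A_L(t)s]}\;
e^{-\varepsilon(\cosh t_\0-1+\frac12s_\0^2e^{t_\0})}
\prod_{j\in V_L}\frac{e^{-t_j}dt_j\,ds_j}{2\pi}.
\end{equation}
Here the only nonzero entry of $\widehat\varepsilon$ is
$\widehat\varepsilon_{\0\0}=\varepsilon e^{t_\0}$. The function $F_L$ and
the symmetric matrix $A_L$ are given by sums over the edges of $\G_L$:
\begin{equation}\label{eq:FA}
F_L(t)=\sum_{\{i,j\}}\beta_{ij}(\cosh(t_i-t_j)-1),\quad
[s,A_L(t)s]=\sum_{\{i,j\}}\beta_{ij}e^{t_i+t_j}(s_i-s_j)^2.
\end{equation}

\subsection{The main result}

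For $w>0$ set
\begin{equation}\label{eq:lambda}
\lambda(w)=\sqrt{\frac w{2\pi}}\int_\R e^{-w(\cosh u-1)}\,du.
\end{equation}
Since $\cosh u-1>u^2/2$ for $u\ne0$, we have $0<\lambda(w)<1$.

\begin{theorem}\label{th:main}
\textup{(a)} For all $L$ and all $\ell=(l,p)$ with $-\ul\le l\le\ol$,
\begin{equation}\label{eq:main}
\E_{\mu_L^\0}\Big[e^{\frac{t_\ell-t_\0}2}\Big]\le\lambda(B)^{|l|}.
\end{equation}
\textup{(b)} There is a probability measure $\mu_\infty^\0$ on
$\R^V\times\R^V$ such that
$\E_{\mu_L^\0}[\mathcal O]\to\E_{\mu_\infty^\0}[\mathcal O]$ as
$\ul,\ol\to\infty$, for every bounded measurable function $\mathcal O$ of
finitely many $t_i,s_i$.
\end{theorem}

This contains \cite[Theorem 2.1]{DMR}, whose bound $c_1e^{-c_2l}$ thus
holds with $c_1=1$ and $c_2=-\ln\lambda(B)$.

\subsection{Plan of the paper}

Section \ref{se:elim} explains how to integrate out a vertex. Sections
\ref{se:short} and \ref{se:limit} draw the two consequences described in
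the introduction and are independent of each other. Theorem
\ref{th:main} is deduced in Section \ref{se:end}. The appendix evaluates
three classical integrals.

\paragraph{Notation.}
We write $z_i=e^{t_i}$ throughout. Sums over $\{i,j\}$ run over unordered
pairs of distinct vertices, and sums over $i,j$ over all ordered pairs.

\section{Integrating out a vertex}\label{se:elim}

\subsection{The model on a network}

A \emph{network} on a nonempty finite set $\Lambda$ is a symmetric matrix
$W$ with nonnegative entries and zero diagonal, such that the pairs with
$W_{ij}>0$ form a connected graph on $\Lambda$. Define $F^W$ and $A^W$ by
\eqref{eq:FA} with $W$ in place of $\beta$. Thus $A^W_{ij}=-W_{ij}z_iz_j$
for $i\ne j$, and the rows of $A^W$ sum to zero.

Choose a root $o\in\Lambda$. Let $D^W(t)$ be the determinant of $A^W(t)$
with row and column $o$ deleted, the empty determinant being $1$. It does
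not depend on $o$: the kernel of the symmetric matrix $A^W$ consists of
the constant vectors, so all entries of its adjugate agree. With
$t_o=s_o=0$, define
\begin{equation}\label{eq:mu}
d\mu_o^W=D^W(t)\,e^{-F^W(t)-\frac12[s,A^W(t)s]}
\prod_{j\ne o}\frac{dt_j\,ds_j}{2\pi z_j}.
\end{equation}
For $\Lambda=\{o\}$ this is a unit point mass.

Let $\G_L^\rho$ be the network $\G_L$ together with an extra vertex
$\rho$, joined to $\0$ by an edge of weight $\varepsilon$. When
$t_\rho=s_\rho=0$, this edge produces exactly the $\varepsilon$-dependent
terms of \eqref{eq:model}. Hence $\mu_L^\0$ is the measure \eqref{eq:mu}
for the network $\G_L^\rho$ with root $\rho$.

\subsection{The star--mesh transformation}

Let $|\Lambda|\ge2$ and $k\in\Lambda$. Put $w=\sum_jW_{kj}$ and
$r_j=W_{kj}/w$. For $x>0$, define a network $W^x$ on
$\Lambda\setminus\{k\}$ by
\begin{equation}\label{eq:mesh}
W^x_{ij}=W_{ij}+xw\,r_ir_j\qquad(i\ne j).
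\end{equation}
It is connected because any two neighbors of $k$ are now joined. The case
$x=1$ is the star--mesh transformation of electrical networks. Here $x$
will have the inverse Gaussian density
\[
q_w(x)=\sqrt{\frac w{2\pi x^3}}\;e^{-\frac w2(x+x^{-1}-2)},\qquad x>0,
\]
which satisfies (see the appendix)
\begin{equation}\label{eq:moments}
\int q_w(x)\,dx=\int x\,q_w(x)\,dx=1,\qquad
\int\sqrt x\,q_w(x)\,dx=\lambda(w).
\end{equation}

\begin{lemma}\label{le:star}
Let $k\ne o$. Integrate out $s_k$, and replace $t_k$ by the variable
$x>0$ defined by
\begin{equation}\label{eq:subst}
z_k=x\sum_{j\ne k}r_jz_j.
\end{equation}
Then $d\mu_o^W$ becomes $q_w(x)\,dx\;d\mu_o^{W^x}$. In particular, every
$\mu_o^W$ is a probability measure.
\end{lemma}

\begin{proof}
By \eqref{eq:subst} and $\sum_jr_j=1$,
\[
\sum_jr_j\frac{z_j}{z_k}=\frac1x,\qquad
\sum_jr_j\frac{z_k}{z_j}=x\sum_{i,j}r_ir_j\frac{z_i}{z_j}
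=x+2x\sum_{\{i,j\}}r_ir_j(\cosh(t_i-t_j)-1).
\]
The edges at $k$ contribute $\frac w2\sum_jr_j(z_j/z_k+z_k/z_j-2)$ to
$F^W$. Therefore
\[
F^W=\frac w2(x+x^{-1}-2)+F^{W^x}.
\]
Next let $a=A^W_{kk}=wz_k\sum_jr_jz_j=wz_k^2/x$. The Schur complement
$(A^W_{ij}-A^W_{ik}A^W_{kj}/a)_{i,j\ne k}$ has zero row sums and
off-diagonal entries $-(W_{ij}+xwr_ir_j)z_iz_j$, so it equals $A^{W^x}$.
Schur's determinant formula and completion of the square give
\[
D^W=a\,D^{W^x},\qquad
\int_\R e^{-\frac12[s,A^Ws]}\,ds_k
=\sqrt{\frac{2\pi}a}\;e^{-\frac12[s,A^{W^x}s]}.
\]
With the other variables fixed, $dt_k=dx/x$. The factor multiplying
$d\mu_o^{W^x}$ is thus
\[
a\,\sqrt{\frac{2\pi}a}\;e^{-\frac w2(x+x^{-1}-2)}\,
\frac1{2\pi z_k}\,\frac{dx}x=q_w(x)\,dx.
\]
All integrands are nonnegative, so the order of integration is free. The
last assertion follows from \eqref{eq:moments} by induction on
$|\Lambda|$.
\end{proof}

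\subsection{Homogeneous observables}

Call a measurable function $f:(0,\infty)^\Lambda\to[0,\infty)$
\emph{homogeneous} if $f(cz)=cf(z)$ for all $c>0$. Let $f^x$ be the
function of $(z_j)_{j\ne k}$ obtained from $f$ by the substitution
\eqref{eq:subst}. For fixed $x$ this substitution is linear, so it
preserves both homogeneity and concavity.

\begin{lemma}\label{le:root}
For homogeneous $f$, the integral $\av f_W:=\int f(z)\,d\mu_o^W$ does not
depend on the root $o$. Moreover, $\av{z_i}_W=1$ for all $i\in\Lambda$.
If $|\Lambda|\ge2$, then for every $k\in\Lambda$,
\begin{equation}\label{eq:elim}
\av f_W=\int\av{f^x}_{W^x}\,q_w(x)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $N=|\Lambda|$. The Gaussian integration over $s$ gives
\[
\int f\,d\mu_o^W=\int_{\{t_o=0\}}
\frac{f(z)\sqrt{D^W(t)}}{\prod_{j\in\Lambda}z_j}\;e^{-F^W(t)}
\prod_{j\ne o}\frac{dt_j}{\sqrt{2\pi}}.
\]
The integrand does not involve $o$. It is unchanged when a constant is
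added to all $t_j$, since $f$, $\sqrt{D^W}$ and $\prod_jz_j$ have degrees
$1$, $N-1$ and $N$ in $z$. The substitution $t_j'=t_j-t_{o'}$, whose
Jacobian is $\pm1$, therefore moves the root from $o$ to $o'$. Choosing
the root $i$ gives $\av{z_i}_W=1$. Choosing any root other than $k$ and
applying Lemma \ref{le:star} gives \eqref{eq:elim}.
\end{proof}

\section{The shorting inequality}\label{se:short}

Let $\emptyset\ne J\subseteq\Lambda$. The shorted network $W/J$ is
obtained by merging $J$ into a single vertex $*$. The weight between $*$
and $i\notin J$ is $\sum_{j\in J}W_{ij}$, weights inside $J$ are
discarded, and the other weights are kept. Likewise, $f/J$ is obtained
from $f$ by setting $z_j=z_*$ for all $j\in J$.

\begin{theorem}\label{th:short}
If $f$ is homogeneous and concave, then $\av f_W\le\av{f/J}_{W/J}$.
\end{theorem}

\begin{proof}
We use induction on $|\Lambda\setminus J|$. If $J=\Lambda$, the
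right-hand side is $f(1,\dots,1)$. Since every $z_i$ has mean one, the
claim is Jensen's inequality.

Otherwise take $k\notin J$. This vertex has the same total weight $w$ in
$W$ and in $W/J$, and in the latter $r_*=\sum_{j\in J}r_j$. Hence
\eqref{eq:mesh} and \eqref{eq:subst} give $W^x/J=(W/J)^x$ and
$f^x/J=(f/J)^x$. By \eqref{eq:elim}, the induction hypothesis and
\eqref{eq:elim} again,
\[
\av f_W=\int\av{f^x}_{W^x}q_w(x)\,dx
\le\int\av{(f/J)^x}_{(W/J)^x}q_w(x)\,dx=\av{f/J}_{W/J}.\qedhere
\]
\end{proof}

\section{The marginal on a window}\label{se:limit}

Fix $m\in\N$. In this section
$J=\{\rho\}\cup(\{-m,\dots,m\}\times V_0)$.

\begin{theorem}\label{th:window}
As $\ul,\ol\to\infty$, the law of $(t_j,s_j)_{j\in J}$ under $\mu_L^\0$
converges in total variation to a probability measure.
\end{theorem}

The proof uses the Dirichlet energy
$\En_W(h)=\sum_{\{i,j\}}W_{ij}(h_i-h_j)^2$. Here $h$ is a real function
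defined at least on the vertices of $W$.

\begin{lemma}\label{le:energy}
For every $h:\Lambda\to\R$ we have
$\int\En_{W^x}(h)\,q_w(x)\,dx\le\En_W(h)$.
\end{lemma}

\begin{proof}
Since $x$ has mean one, the mesh adds
$w\sum_{\{i,j\}}r_ir_j(h_i-h_j)^2$ to the energy on average. This is $w$
times the variance of $h$ under the probability vector $r$. It is
therefore at most $w\sum_jr_j(h_j-h_k)^2$, the energy of the removed
star.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:window}]
\emph{The marginal as a mixture.}
Enumerate $V\setminus J$ so that the absolute value of the level is
nondecreasing. Starting from $\G_L^\rho$, remove the vertices of
$V_L\setminus J$ in this order by \eqref{eq:mesh}. At each step draw $x$
from $q_w$, where $w$ is the current total weight of the vertex $k$ being
removed. To treat all $L$ on one probability space, take $x$ to be the
$U_k$-quantile of $q_w$, with $(U_k)_{k\in V}$ independent and uniform on
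$(0,1)$. The result is a random network $K^L$ on $J$. By Lemma
\ref{le:star}, the law in question is the mixture $\E[\mu_\rho^{K^L}]$.

\emph{Convergence of the weights.}
For $m<n\le\min(\ul,\ol)$, let $W^{L,n}$ be the network reached when
exactly the levels $l$ with $m<|l|<n$ have been removed. Let $M^n$ be its
restriction to $J$. New edges arise only between neighbors of a removed
vertex, so no step up to this time involves a level outside $[-n,n]$.
Thus $M^n$ does not depend on $L$. Surviving weights never decrease, so
entrywise
\[
M^n\le K^L,\qquad M^n\le M^{n+1}.
\]
The total weight at a vertex $i\in J$ is the energy of the indicator of
$\{i\}$. By Lemma \ref{le:energy}, its expectation does not increase from
one step to the next. Write $\|K\|=\sum_{i,j\in J}|K_{ij}|$. Comparing
$W^{L,n}$ with the initial network, we get $\sup_n\E\|M^n\|<\infty$. So
$M^n$ increases to an almost surely finite limit $M$, and
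$\E\|M-M^n\|\to0$. Comparing $K^L$ with $W^{L,n}$, we get
\[
\E\|K^L-M^n\|=\E\|K^L\|-\E\|M^n\|
\le\E\sum_{i\in J,\,j\notin J}W^{L,n}_{ij}.
\]
Let $h$ equal $1$ on $J$, $(n-|l|)/(n-m)$ on the levels $m<|l|<n$, and
$0$ elsewhere. On the vertices of $W^{L,n}$ it is the indicator of $J$,
so the last sum is $\En_{W^{L,n}}(h)$. Lemma \ref{le:energy} now yields
\begin{equation}\label{eq:rate}
\E\|K^L-M^n\|\le\En_{\G_L^\rho}(h)=\frac{2B}{n-m}.
\end{equation}
Taking $n=\min(\ul,\ol)$, we conclude that $\E\|K^L-M\|\to0$.

\emph{Convergence of the measures.}
The limit $M$ dominates the original weights on $J$, so it is a network.
For networks $W$ on $J$, the probability density \eqref{eq:mu} is
pointwise continuous in $W$. By Scheff\'e's lemma, $W\mapsto\mu_\rho^W$
is continuous in total variation. Since $K^L\to M$ in probability,
bounded convergence gives
\[
\big\|\E[\mu_\rho^{K^L}]-\E[\mu_\rho^M]\big\|_{\rm TV}
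\le\E\big\|\mu_\rho^{K^L}-\mu_\rho^M\big\|_{\rm TV}\longrightarrow0.
\qedhere
\]
\end{proof}

\section{Assembling the pieces}\label{se:end}

\begin{proof}[Proof of Theorem \ref{th:main}]
(a) If $k$ has a single neighbor $j$, then \eqref{eq:mesh} just deletes
$k$, and \eqref{eq:subst} reads $z_k=xz_j$. We apply \eqref{eq:elim} to
the leaf $\rho$. Since $z_\rho=1$ under $\mu_L^\0$ and $x$ has mean one,
\[
\E_{\mu_L^\0}\Big[e^{\frac{t_\ell-t_\0}2}\Big]
=\av{z_\rho\sqrt{z_\ell/z_\0}}_{\G_L^\rho}
=\av{\sqrt{z_\0z_\ell}}_{\G_L}.
\]
The geometric mean is homogeneous and concave. By Theorem \ref{th:short},
we may short the levels of $\G_L$ one after another to obtain
\[
\av{\sqrt{z_\0z_\ell}}_{\G_L}\le\av{\sqrt{z_0z_l}}_P,
\]
where $P$ is the chain $\{-\ul,\dots,\ol\}$ with all edge weights equal
to $B$.

Now use \eqref{eq:elim} to remove leaves from both ends of $P$ until only
$0$ remains. By symmetry we may assume $l\ge0$. A leaf that does not
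occur in the observable contributes the factor $\int q_B(x)\,dx=1$. The
leaf $n=l,l-1,\dots,1$ turns $\sqrt{z_0z_n}$ into
$\sqrt x\,\sqrt{z_0z_{n-1}}$, and so contributes the factor $\lambda(B)$
by \eqref{eq:moments}. At the end we are left with $\av{z_0}=1$. Hence
$\av{\sqrt{z_0z_l}}_P=\lambda(B)^{|l|}$, which proves \eqref{eq:main}.

(b) The limits given by Theorem \ref{th:window} for $m=1,2,\dots$ are
consistent, because the finite volume marginals are. Kolmogorov's
extension theorem provides $\mu_\infty^\0$. Every $\mathcal O$ as in the
statement depends only on one such window, so convergence in total
variation gives convergence of its mean.
\end{proof}

\begin{remark}
If $G_0$ is a single vertex, then \eqref{eq:main} is an equality. So no
better bound in terms of $B$ alone is possible. Laplace's method gives
$-\ln\lambda(B)\sim1/(8B)$ as $B\to\infty$. For a fixed constant weight
$\beta$ we have $B=\beta|V_0|$, and the decay length in \eqref{eq:main}
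grows only linearly with the size of the cross section.
\end{remark}

\appendix
\section{Moments of the inverse Gaussian law}

We verify \eqref{eq:moments}. Substituting $x=e^u$ and symmetrizing in
$u$ gives
\[
\int_0^\infty x^\alpha q_w(x)\,dx
=\sqrt{\frac w{2\pi}}\int_\R
\cosh\big((\alpha-\tfrac12)u\big)\,e^{-w(\cosh u-1)}\,du.
\]
For $\alpha=\frac12$ this is \eqref{eq:lambda}. For $\alpha\in\{0,1\}$,
the substitution $y=2\sinh(u/2)$ turns it into
$\sqrt{w/(2\pi)}\int_\R e^{-wy^2/2}\,dy=1$.

\end{document}
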